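\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{2-Opt in Smoothed Almost-Quadratic Time,\\ and the Exponent of $k$-Opt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1958 Croes proposed to shorten a traveling salesman tour by repeatedly
exchanging two of its edges. The resulting 2-opt algorithm can take
exponentially many steps, yet it is fast in practice. Englert, R\"oglin and
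V\"ocking proved that if the edge lengths are independent, with densities at most
$\phi$, then its longest run has expected length at most $\phi n^{3+o(1)}$. The
correct exponent has remained unknown. We show that it is $2$, and that the
exponent of 3-opt is $3$. More generally, for every fixed $k$ we prove the bound
$\phi n^{k+o(1)}$ for sequential exchanges of at most $k$ edges, which include
the Lin--Kernighan moves of depth $k$, and we show that the exponent $k$ is
attained when the lengths are uniform. The upper bound builds on the rank method
that Angel, Bubeck, Peres and Wei developed for local max-cut.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be the complete graph on $n$ vertices, and let $X\in[0,1]^E$ assign
lengths to its edges. The traveling salesman problem asks for a \emph{tour}
(a Hamiltonian cycle) of least total length. This is NP-hard, and in practice one
settles for a tour that cannot be shortened by exchanging a few edges. The
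\emph{$k$-opt algorithm} finds such a tour. It starts from any tour, and replaces
at most $k$ edges by new ones for as long as this produces a shorter tour. The
cases $k=2$ \cite{Croes} and $k=3$ \cite{Lin} are among the oldest methods of
local search. The Lin--Kernighan heuristic \cite{LK} and its descendants
\cite{Hel} are built from the same exchanges.

In the worst case $k$-opt takes exponentially many steps \cite{Lue,CKT}. Smoothed
analysis \cite{ST} explains why this is not observed: after a random perturbation
of the lengths, all runs have polynomial length. The degree of the polynomial has
not been determined for any $k$. Here we determine it for 2-opt, for 3-opt, and
for sequential exchanges of every size, in the model of independent edge lengths.

In this model the lengths $X_e\in[0,1]$ are independent, and each has a density
bounded by $\phi$. The densities are otherwise arbitrary. We say that an event
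holds \textbf{with high probability} if its probability tends to $1$ as
$n\to\infty$.

The \textbf{move} from a tour $T$ to a tour $T'$ is the vector
$m=1_T-1_{T'}\in\{-1,0,1\}^E$. Its \textbf{gain} is $\langle m,X\rangle$, and it
is \textbf{improving} if the gain is positive. At each vertex, $m$ has as many
entries $+1$ as entries $-1$. So its support splits into closed trails along which
the signs alternate, and each trail has at least four edges. The move is
\textbf{sequential} if one trail suffices. A $k$-opt move has at most $2k$ edges,
and hence at most $\lfloor k/2\rfloor$ trails. In particular all 2-opt and 3-opt
moves are sequential, as are the moves of Lin and Kernighan. A \textbf{run} is a
sequence of tours in which consecutive tours differ by an improving move. A bound
on the longest run holds for every initial tour and every pivot rule.

Englert, R\"oglin and V\"ocking \cite{ERV2} bounded the expected length of the
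longest 2-opt run by $\phi\,n\,|E|^{1+o(1)}$, which is $\phi n^{3+o(1)}$ here. For
$k\ge3$ the known bounds have the form $\phi n^{2k+O(1)}$; see \cite{GGM}. We know
of no earlier superlinear lower bound for bounded $\phi$. There is also a line of
work on random points in Euclidean space \cite{CKT,ERV1,MvR}. That model is
different, and we do not treat it.

\begin{theorem}\label{T:upper}
Fix $k\ge2$ and $\eta>0$. The longest run of sequential $k$-opt moves has expected
length $O(\phi n^{k+\eta})$. The longest run of arbitrary $k$-opt moves has
expected length $O(\phi n^{k+\lfloor k/2\rfloor-1+\eta})$. The implicit constants
depend only on $k$ and $\eta$.
\end{theorem}

The exponent $k$ cannot be lowered, even for a narrow class of sequential moves
that we define in Section~\ref{S:lower}.

\begin{theorem}\label{T:lower}
Fix $k\ge2$, and let the lengths be uniform on $[0,1]$. With high probability there
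is a run of $\Omega(n^k/\log n)$ Lin--Kernighan moves of depth $k$.
\end{theorem}

Markov's inequality now gives the following.

\begin{corollary}\label{C:main}
Let the lengths be uniform on $[0,1]$. With high probability the longest run of
2-opt has length $n^{2+o(1)}$, the longest run of 3-opt has length $n^{3+o(1)}$,
and for each fixed $k$ the longest run of sequential $k$-opt moves has length
$n^{k+o(1)}$.
\end{corollary}

\begin{remark}
Theorem~\ref{T:lower} holds for every $k$. So if a Lin--Kernighan search has no
depth limit and accepts the first improvement it meets, then no polynomial bounds
all of its runs, even for uniform lengths. This concerns the worst admissible
choices in the search. It says nothing about the greedy choices made in practice.
\end{remark}

\begin{remark}
Theorem~\ref{T:upper} applies to every graph on $n$ vertices, since a run in a
subgraph is a run in $G$. We do not claim that the dependence on $\phi$ is optimal.
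\end{remark}

We prove both parts of Theorem~\ref{T:upper} together. Fix $k$ and an integer
$\kappa$ with $1\le\kappa\le\lfloor k/2\rfloor$, and put
\[
  \alpha=k+\kappa-2 .
\]
Until Section~\ref{S:lower}, a \emph{move} is any nonzero vector in
$\{-1,0,1\}^E$ whose support has at most $2k$ edges and splits into at most
$\kappa$ alternating closed trails. We fix one such splitting for each move. A
move is \textbf{$\eps$-slow} if its gain lies in $(0,\eps]$. The heart of the
paper is the next proposition, which says that independent slow moves cannot
nearly cancel.

\begin{proposition}\label{P:main}
Fix $0<\eta\le1/10$. There are a constant $C=C(k)$ and a positive integer
$K=K(k,\eta)$ such that, for all large $n$, some random variable
$\eps^*\in(0,\infty]$ satisfies $\E[1/\eps^*]\le3\phi n^{\alpha+C\eta}$ and has the
following property. If $\eps<\eps^*$, if $S$ is a linearly independent set of at
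most $n^{1+\eta}$ moves that are all $\eps$-slow, and if $x\in[0,\infty)^S$, then
\begin{equation}\label{eq:main}
  \sum_{m\in S}x_m\le K\,\Big\|\sum_{m\in S}x_m m\Big\|_1 .
\end{equation}
\end{proposition}

To deduce Theorem~\ref{T:upper}, take $\eps<\eps^*$ and consider $4Kn$ consecutive
moves of a run. Suppose that $a$ of them are not $\eps$-slow, and let $\Delta$ be
the sum of the others. The sum of all $4Kn$ moves is a difference of two tours, so
$\|\Delta\|_1\le2n+2ka$. Now maximize $\sum x_m$ subject to $x\ge0$ and
$\sum x_mm=\Delta$, where $m$ ranges over the distinct slow moves of this stretch.
The multiplicities of these moves form a feasible solution of value $4Kn-a$. The
feasible set is bounded, because all gains are positive. So the maximum is
attained at a vertex, and the support of a vertex is linearly independent. By
\eqref{eq:main},
\[
  4Kn-a\le K(2n+2ka),\qquad\text{and hence}\qquad a\ge\frac{n}{k+1}.
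\]
Every such stretch therefore shortens the tour by at least $\eps n/(k+1)$. A tour
has length at most $n$, so every run has at most $4Kn\,(1+(k+1)/\eps^*)$ moves. The
expectation of this is $O(\phi n^{\alpha+1+C\eta})$. Theorem~\ref{T:upper} follows
by taking $\kappa=1$ or $\kappa=\lfloor k/2\rfloor$ and renaming $\eta$.

Sections~\ref{S:prelim}--\ref{S:proof} prove Proposition~\ref{P:main}, and
Section~\ref{S:lower} proves Theorem~\ref{T:lower}. One case is left open: for
$k\ge4$, with non-sequential moves allowed, we only place the exponent between $k$
and $k+\lfloor k/2\rfloor-1$. A move made of two unrelated 4-cycles is slow
whenever their gains nearly cancel, and we expect that this freedom lengthens the
runs.

\begin{conjecture}
For uniform lengths, with high probability the longest run of arbitrary 4-opt moves
has length $n^{5+o(1)}$.
\end{conjecture}

\section{Preliminaries}\label{S:prelim}

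We first outline the argument, and then collect the linear algebra that it needs.

\subsection{The idea of the analysis}

The probabilistic input to the upper bound is the following standard estimate. It
is stated in this form in \cite{ABPW}, following \cite{ER}.

\begin{lemma}\label{L:prob}
If $m_1,\dots,m_r\in\Z^E$ are linearly independent and $I_1,\dots,I_r$ are
intervals of length $\eps$, then
$\P(\langle m_i,X\rangle\in I_i\text{ for all }i)\le(\phi\eps)^r$.
\end{lemma}

\begin{proof}
Choose $r$ coordinates on which the $m_i$ form a nonsingular matrix, and condition
on the other coordinates of $X$. The determinant is a nonzero integer, so the joint
density of the $\langle m_i,X\rangle$ is at most $\phi^r$.
\end{proof}

Our strategy is that of Angel, Bubeck, Peres and Wei \cite{ABPW}. They search a
long slow run for a part whose rank is large compared with the cost of describing
it, and they take a union bound over such parts only. Their part is a
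\emph{critical block}, a minimal time interval with many repetitions. Minimality
forces its rank to be large.

Consider sequential moves. We aim for $\eps\approx n^{-(k-1)}$, so we may spend a
factor $n^{k-1}$ on describing each independent move. The witness sequences of
\cite{ERV2} are chains of moves linked by common edges. They cost $n^2$ per 2-opt
move, which is a factor $n$ too much. The saving comes from cancellation. In a long
run almost every inserted edge is removed again. If every edge lay in two moves,
then $r$ independent moves would have at most $kr$ edges, and by
Lemma~\ref{L:linalg} below they would have about $(k-1)r$ vertices at most.

Three difficulties stand in the way.
\begin{enumerate}[nosep]
\item Different moves of a run are repeated very different numbers of times. We
therefore use level sets of the weights $x_m$ in place of time intervals.
\item When $r$ is a power of $n$, the ways of fitting the moves together are as
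costly as the choice of vertices, and vertices of high degree add to this cost. We
compensate by discounting the edges at such vertices.
\item Our bounds do not exclude some small sets of slow moves that share many
edges. We isolate these sets and treat them directly.
\end{enumerate}
Minimality enters in Lemma~\ref{L:peel}, where it provides an order in which every
move brings a new edge.

\subsection{Some linear algebra}

A \textbf{family} is a linearly independent set of moves. For a family $F$, let
$V(F)$ and $E(F)$ be the vertices and edges that its moves use. Let $\deg_F(e)$ be
the number of moves of $F$ that contain $e$. A \textbf{side} is a pair consisting
of a move and one of its edges. The \textbf{components} of $F$ are the classes of
the equivalence relation generated by sharing a vertex. Their number is $c(F)$, and
$F$ is \textbf{connected} if $c(F)=1$. Finally, put
\[
  g(F)=\sum_{e\in E(F)}\Big(1-\frac{\deg_F(e)}2\Big)
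      =|E(F)|-\frac12\sum_{m\in F}\|m\|_1 .
\]
This is an integer, and it is additive over components. It is small when the moves
share many edges.

\begin{lemma}\label{L:linalg}
Let $F$ be a family.
\begin{enumerate}[label=(\roman*),nosep]
\item $|V(F)|\le\alpha|F|+g(F)+c(F)$.
\item If $P,P'\subseteq F$, then $g(P\cup P')+g(P\cap P')\le g(P)+g(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $(V(F),E(F))$ has at most $c(F)+(\kappa-1)|F|$ components. Its
vertex--edge incidence matrix has rank at least $|V(F)|$ minus this number. Each
move sums to zero at every vertex, so it lies in the kernel of the matrix. Thus
\[
  |F|\le|E(F)|-|V(F)|+c(F)+(\kappa-1)|F| .
\]
Now use $|E(F)|\le g(F)+k|F|$.

(ii) The function $P\mapsto|E(P)|$ is submodular, and $\sum_{m\in P}\|m\|_1$ is
additive.
\end{proof}

The next observation relates $g$ to cancellation. It is the mechanism behind the
$\ell_1$ estimate for expander matrices in \cite{BGIKS}.

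\begin{lemma}\label{L:level}
Let $x_1,\dots,x_s\ge0$ and $d(\theta)=\#\{i:x_i>\theta\}$. For any choice of signs,
\[
  2\int_0^\infty\Big(1_{d(\theta)\ge1}-\frac{d(\theta)}2\Big)d\theta
  =2\max_i x_i-\sum_ix_i\le\min\Big(\Big|\sum_i\pm x_i\Big|,\ \max_ix_i\Big).
\]
\end{lemma}

\begin{proof}
The integrals of $1_{d(\theta)\ge1}$ and $d(\theta)$ are $\max x_i$ and $\sum x_i$.
The middle expression is the largest $x_i$ minus the sum of the others.
\end{proof}

\section{Bounding the number of dense families}\label{S:count}

In this section we define the families over which the union bound is taken, and we
count them. Nothing here depends on $X$. Fix $0<\eta\le1/10$ and set
\[
  t=\lceil1/\eta\rceil,\qquad t'=2kt .
\]
We assume that $n$ is large in terms of $k$ and $\eta$. A family $P$ is
\textbf{tight} if it is connected, $|P|\le t$ and $g(P)\le0$.

Suppose that a family $F$ is partitioned into a set $A$ and pairwise edge-disjoint
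tight families $P_1,\dots,P_p$. An edge of $A$ is \textbf{free} if it lies in no
$P_i$. Given $w:E(A)\to[0,1]$, define
\[
  g_w(A)=\sum_{e\in E(A)\text{ free}}w(e)\Big(1-\frac{\deg_A(e)}2\Big).
\]
We write $g_1$ when $w\equiv1$. Then
\begin{equation}\label{eq:gF}
  g(F)=\sum_ig(P_i)+\#\{\text{free edges}\}-\frac12\sum_{m\in A}\|m\|_1\le g_1(A).
\end{equation}
We call $A$ \textbf{peelable} if it can be ordered so that each move contains a
free edge that lies in no earlier move. We choose one such edge in each move and
call it the \textbf{private} edge of that move.

The discounts $w$ will come from positive integers $N$ and $D_u$, $u\in V(F)$. Put
$\rho=\min(1,\log_nN)$ and $\lambda_u=\log_nD_u$. Call $u$ a \textbf{hub} if
$D_u\ge n^{3\eta}$, and set
\begin{equation}\label{eq:w}
  w(uv)=\begin{cases}
    1&\text{if neither $u$ nor $v$ is a hub,}\\
    1-\min(\rho,\lambda_u+\lambda_v)&\text{otherwise.}
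  \end{cases}
\end{equation}

\begin{definition}\label{D:dense}
A family $F$ of $r\ge2$ moves is \textbf{dense} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $F$ is connected, $r\le t'$, and either $g(F)\le-1$, or $g(F)=0$ and $r>t$.
\item $F$ has a partition as above with $A$ peelable, and there are $N$ and $(D_u)$
such that each $D_u$ is at least the number of sides of $F$ at $u$,
\[
  \sum_{u\in V(F)}D_u\le N\le\min\big(n^{3\eta}r,\ n^{1+2\eta}\big),
  \qquad\text{and}\qquad c(F)+g_w(A)\le3\eta r ,
\]
where $w$ is given by \eqref{eq:w}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:count}
There is $C=C(k)$ such that for every $r$ there are at most $n^{(\alpha+C\eta)r}$
dense families of $r$ moves.
\end{lemma}

The proof describes a family by attaching numbered stubs to the vertices, as in the
configuration model \cite{Bol}. Private edges cost nothing to describe, because each
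of them closes a trail.

\begin{proof}
In this proof the constants in $O(\cdot)$ depend only on $k$. Since $n$ is large, a
factor $(\log n)^{c r}$ with $c=c(k,\eta)$ is at most $n^{\eta r}$.

In case (a), Lemma~\ref{L:linalg}(i) gives $|V(F)|\le(\alpha+\eta)r$. A given vertex
set of this size carries a bounded number of families, so the claim follows.

We turn to case (b). Here $n^\rho\le N\le n^{\rho+2\eta}$, and for $0\le y\le4kr$,
\begin{equation}\label{eq:small}
  (3N/y)^y\le(3n^{3\eta})^y(r/y)^y\le n^{O(\eta r)} .
\end{equation}
Fix $N$ and $\nu=|V(F)|$, which can be done in $n^{O(\eta r)}$ ways. By
\eqref{eq:small} there are $\binom n\nu\le n^{(1-\rho)\nu+O(\eta r)}$ choices for
$V(F)$, and at most $\binom N\nu\le n^{O(\eta r)}$ choices for $(D_u)$. Fix these as
well. It remains to show that the number of families with these data is at most
\begin{equation}\label{eq:goal}
  n^{\alpha r-(1-\rho)\nu+O(\eta r)} .
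\end{equation}
For each such family, fix a partition, an order of $A$ and private edges as in the
definition.

\medskip\noindent\emph{A multigraph.}
Put $\omega(uv)=\rho-\lambda_u-\lambda_v$. We build a multigraph $\Gamma$ on $V(F)$.
It contains one copy of every edge of every $P_i$. If $\omega(e)\ge0$, all sides of
$A$ on $e$ use a single copy of $e$, which is the copy already present if $e$ is not
free. If $\omega(e)<0$, each side of $A$ on $e$ uses a new parallel copy of its own.

Let $\Gamma'$ be the set of copies that do not belong to the $P_i$. The copy that a
move uses for its private edge is called private. There are $|A|$ private copies,
all in $\Gamma'$. We also fix the numbers
\[
  y=|\Gamma'|-|A|\qquad\text{and}\qquad s=|A|+p ,
\]
at the cost of another factor $n^{O(\eta r)}$.

Give each vertex $u$ stubs numbered $1,\dots,D_u$. There are at most $N$ stubs in
all. A \emph{labeling} assigns distinct stubs at $u$ to the ends of the edges of
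$\Gamma$ at $u$, for every $u$. Since $\deg_\Gamma(u)\le D_u$, the number of
labelings is at least
\begin{equation}\label{eq:labelings}
  \prod_u(D_u/3)^{\deg_\Gamma(u)} .
\end{equation}

\medskip\noindent\emph{Codes.}
To $F$ and a labeling we associate a \emph{code}. It consists of the set of the $y$
pairs of stubs of the non-private copies in $\Gamma'$, and of an unordered set of
$s$ \emph{records}, one for each $P_i$ and one for each move of $A$. Each record has
a \emph{type}.

The type of the record of $P_i$ is the shape of $P_i$ on abstract vertices, together
with the numbers $\lceil\log_2D_u\rceil$ for these vertices. For each vertex $u$,
the record names one of the stubs that $P_i$ uses at $u$, which identifies $u$. It
then lists the numbers of the other stubs that $P_i$ uses at $u$. If $d_i(u)$ is the
number of edges of $E(P_i)$ at $u$, the number of possible records of this type is
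at most
\begin{equation}\label{eq:recP}
  N^{|V(P_i)|}\prod_{u\in V(P_i)}(2D_u)^{d_i(u)-1}.
\end{equation}

For a move of $A$, write each trail as $u_1,\dots,u_\ell,u_{\ell+1}=u_1$, in such a
way that the private edge is the last edge of its trail. The type consists of the
lengths of the trails, their signs, and the numbers $\lceil\log_2D_{u_j}\rceil$. For
each trail, the record names the stub at $u_1$ of the last edge. For
$j=1,\dots,\ell$ it then lists the number of the stub at $u_j$ of the edge
$u_ju_{j+1}$. The number of possible records of this type is at most
\begin{equation}\label{eq:recA}
  N^\kappa\prod_{\text{trails}}\ \prod_{j=1}^{\ell}2D_{u_j}.
\end{equation}

The code determines $F$ and the labeling. Indeed, it gives the $P_i$ directly, and
it gives the pairs of stubs of all non-private copies. Whenever the pairs known so
far allow us to walk along the trails of some record, we recover that move and the
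pair of stubs of its private copy. This process never gets stuck. The earliest move
of $A$ not yet recovered uses only non-private copies, private copies of earlier
moves, and its own private copy, which the record supplies.

\medskip\noindent\emph{The count.}
The number $Z$ of types is at most a power of $\log n$, with exponent depending on
$k$ and $\eta$. Let the mass of a record be the reciprocal of the number of possible
records of its type. Let the mass of a code be the product of the masses of its
records. The total mass of all codes is at most
\[
  \binom{N^2}{y}\frac{Z^s}{s!}\le N^{y-s}n^{O(\eta r)},
\]
by \eqref{eq:small}. The codes of a single family have total mass at least
\eqref{eq:labelings} divided by the product of its bounds \eqref{eq:recP} and
\eqref{eq:recA}. Different families have different codes. Hence the number of
families is at most the maximum over $F$ of $n^{Q_P+Q_A+O(\eta r)}$, where
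\begin{align*}
  Q_P&=\sum_i\Big(\rho\,(|V(P_i)|-1)-\sum_{u\in V(P_i)}\lambda_u\Big),\\
  Q_A&=\rho\big(|\Gamma'|+(\kappa-2)|A|\big)
   +\sum_{\text{sides $uv$ of }A}\frac{\lambda_u+\lambda_v}2
   -\sum_{uv\in\Gamma'}(\lambda_u+\lambda_v).
\end{align*}

By Lemma~\ref{L:linalg}(i), $Q_P\le\rho\alpha\sum_i|P_i|$. Since $A$ has at most
$2k|A|$ sides,
\[
  Q_A\le\rho\alpha|A|+\sum_{e\in\Gamma'}\omega(e)
      -\frac12\sum_{\text{sides $e$ of }A}\omega(e).
\]
Consider what one edge $e$ of $G$ contributes to the last two sums. If
$\omega(e)<0$, it contributes $\omega(e)/2<0$ for each side. If $\omega(e)\ge0$ and
$e$ is not free, it contributes $-\omega(e)\deg_A(e)/2\le0$. If $\omega(e)\ge0$ and
$e$ is free, it contributes $\omega(e)(1-\deg_A(e)/2)$. Writing
$\omega^+=\max(\omega,0)$, we obtain
\[
  Q_P+Q_A\le\rho\alpha r+g_{\omega^+}(A).
\]
Lemma~\ref{L:linalg}(i) and \eqref{eq:gF} give $\nu\le\alpha r+g_1(A)+c(F)$, so
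\[
  Q_P+Q_A+(1-\rho)\nu\le\alpha r+c(F)+g_{1-\rho+\omega^+}(A).
\]
Finally, $1-\rho+\omega^+(uv)=1-\min(\rho,\lambda_u+\lambda_v)$, which differs from
$w(uv)$ by at most $6\eta$. The right side is therefore at most
$\alpha r+c(F)+g_w(A)+O(\eta r)\le\alpha r+O(\eta r)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Proposition~\ref{P:main}}\label{S:proof}

Let $\eps^*$ be the least $\eps$ for which some dense family consists of
$\eps$-slow moves, or $\infty$ if there is no such $\eps$. Put
$\Lambda=\phi n^{\alpha+C\eta}$. By Lemmas~\ref{L:prob} and~\ref{L:count}, for
$\eps\le1/(2\Lambda)$,
\[
  \P(\eps^*\le\eps)\le\sum_{r\ge2}(\Lambda\eps)^r\le2(\Lambda\eps)^2 .
\]
Integrating this tail gives $\E[1/\eps^*]\le3\Lambda$.

The rest of the argument is deterministic. Fix a family $S$ with
$|S|\le n^{1+\eta}$ that has no dense subfamily. We must prove \eqref{eq:main} for
$S$. We first describe the structure of $S$, then treat weights of comparable size,
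and then combine the scales.

\subsection{Finding the clusters and a peeling order}

The maximal tight subfamilies of $S$ are its \textbf{clusters}. A move is
\textbf{ordinary} if it belongs to no cluster, and an edge is free if it lies in no
cluster. For a set $A$ of ordinary moves, let $\bar A$ consist of $A$ and all
clusters that share an edge with $A$. Then $|\bar A|\le(1+2kt)|A|$, and each
component of $\bar A$ has the form $\bar B$ for a nonempty $B\subseteq A$.

\begin{lemma}\label{L:clusters}
Distinct clusters are vertex-disjoint. If $A$ is a nonempty set of ordinary moves,
$\bar A$ is connected and $|\bar A|\le t'$, then $g_1(A)\ge1$.
\end{lemma}

\begin{proof}
A single move has $g>0$. So by Definition~\ref{D:dense}(a), every connected
subfamily of at most $t'$ moves has $g\ge0$, and is tight if $g=0$. By additivity,
$g\ge0$ on all subfamilies of at most $t'$ moves.

If two clusters share a vertex, their union is connected and has at most
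$2t\le t'$ moves. It has $g\le0$ by Lemma~\ref{L:linalg}(ii). So it is tight, and by
maximality the two clusters coincide.

The family $\bar A$ contains an ordinary move, so it is not tight. Hence
$g(\bar A)\ge1$, and \eqref{eq:gF} gives $g_1(A)\ge1$.
\end{proof}

\begin{lemma}\label{L:peel}
Every set of ordinary moves is peelable.
\end{lemma}

\begin{proof}
Call a nonempty set $A$ of ordinary moves \emph{closed} if no free edge has
$\deg_A(e)=1$. A set with no closed subset is peelable: put last a move with a free
edge of degree one, remove it, and repeat. So it suffices to show that there is no
closed set.

Suppose that $A$ is a minimal closed set. Then $\bar A$ is connected, since each of
its components would give a closed set. Also $g_1(A)\le0$, so $|\bar A|>t'$ by
Lemma~\ref{L:clusters}. Pick $m_0\in A$ and let $F=\bar A\setminus\{m_0\}$, which has
$r\ge t'$ moves. By minimality $A\setminus\{m_0\}$ is peelable.

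Let $D_u$ be the number of sides of $F$ at $u$, and let $N=\sum D_u\le4kr$. Every
component of $F$ contains a vertex of $m_0$, so $c(F)\le2k$. Every free edge of degree
one in $A\setminus\{m_0\}$ is an edge of $m_0$, so $g_w(A\setminus\{m_0\})\le k$.
Since $3k\le3\eta r$, the family $F$ is dense, a contradiction.
\end{proof}

\subsection{A bound for weights of comparable size}

For a set $W$ of ordinary moves with weights $x_m$, and for $e\in E(W)$, write
\[
  \beta_W(e)=2\max_{m\in W,\,m\ni e}x_m-\sum_{m\in W,\,m\ni e}x_m .
\]

\begin{lemma}\label{L:window}
If $\tau n^{-\eta}\le x_m\le\tau$ for all $m\in W$, then
\[
  \sum_{m\in W}x_m\le t'\sum_{e\in E(W)\text{ free}}\beta_W(e)^+ .
\]
\end{lemma}

\begin{proof}
We may assume that $W$ is nonempty. Let $D_u$ be the number of sides of $\bar W$ at
$u$, and let $N=\sum D_u$. Then $N\le4k(1+2kt)|W|$ and $N\le4k|S|\le n^{1+2\eta}$.
Define the hubs and $w$ from these numbers as in \eqref{eq:w}. We claim that every
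$A\subseteq W$ satisfies
\begin{equation}\label{eq:expand}
  g_w(A)\ge\frac{|A|}{t'}-(k+1)n^{-2\eta}|W| .
\end{equation}

Let $A'$ consist of the moves of $A$ in those components of $\bar A$ that have at
most $t'$ moves and no hub. Let $B=A\setminus A'$, so that
$g_w(A)=g_w(A')+g_w(B)$. On the edges of $A'$ we have $w=1$. Applying
Lemma~\ref{L:clusters} to each component gives $g_w(A')\ge|A'|/t'$.

If $|B|\le n^{-2\eta}|W|$, then \eqref{eq:expand} follows from the trivial bound
$g_w(B)\ge-k|B|$. Otherwise let $F=\bar B$ and $r=|F|>n^{-2\eta}|W|$. Then
\[
  N\le4k(1+2kt)\,n^{2\eta}r\le\eta\,n^{3\eta}r .
\]
In particular there are at most $\eta r$ hubs. Every component of $F$ contains a hub
or has more than $t'$ moves, so $c(F)\le2\eta r$. This also shows that $r\ge2$. The
set $B$ is peelable by Lemma~\ref{L:peel}. As $F$ is not dense, the last inequality of
Definition~\ref{D:dense}(b) must fail, and so $g_w(B)\ge\eta r\ge|B|/t'$. This proves
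\eqref{eq:expand}.

Apply \eqref{eq:expand} to the level sets $\{m\in W:x_m>\theta\}$ and integrate over
$0<\theta<\tau$. With $M_W=\sum_{m\in W}x_m$, Lemma~\ref{L:level} gives
\[
  \frac12\sum_{e\in E(W)\text{ free}}w(e)\beta_W(e)
  \ge\frac{M_W}{t'}-(k+1)n^{-2\eta}|W|\tau .
\]
Since $|W|\tau\le n^\eta M_W$, the right side is at least $M_W/(2t')$ for large $n$.
The lemma follows because $0\le w\le1$.
\end{proof}

\subsection{Combining the scales}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Let $\Delta=\sum_{m\in S}x_mm$, and let $M$ be the total weight of the ordinary
moves. We first show that
\begin{equation}\label{eq:ordinary}
  M\le K_1\|\Delta\|_1
\end{equation}
for some $K_1=K_1(k,\eta)$. We may assume that $M>0$. The terms $o(M)$ below are
uniform in $S$ and $x$.

Let $H(\tau)$ be the number of ordinary moves of weight greater than $\tau$. The sum
of $\tau H(\tau)$ over all integer powers $\tau$ of $2$ is at most $2M$. Put
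$\tau_0=M$ and $J=\lceil4/\eta\rceil+1$. For $1\le j\le J$, the interval
$[Mn^{-j\eta/2},Mn^{-(j-1)\eta/2})$ contains $\Omega(\eta\log n)$ powers of $2$. So we
can choose $\tau_j$ in this interval with
\[
  \tau_jH(\tau_j)=o(M).
\]
This also holds for $j=0$, as $H(\tau_0)=0$. Let $M_j$ be the total weight of the
ordinary moves of weight at most $\tau_j$. Then $M_0=M$, and
$M_J\le|S|\,M/n^2=o(M)$.

Fix $1\le j\le J$, and let $W$ be the set of ordinary moves with
$\tau_j<x_m\le\tau_{j-1}$. Since $\tau_{j-1}/\tau_j\le n^\eta$, Lemma~\ref{L:window}
applies to $W$. Consider a free edge $e\in E(W)$. It lies in ordinary moves only. If
one of them is heavier than $\tau_{j-1}$, we use the bound $\beta_W(e)\le\tau_{j-1}$
from Lemma~\ref{L:level}. There are at most $2kH(\tau_{j-1})$ such edges. For every
other free edge, Lemma~\ref{L:level} gives
\[
  \beta_W(e)\le\Big|\sum_{m\in W}x_m\,m(e)\Big|
  \le|\Delta(e)|+\sum_{m\ni e,\ x_m\le\tau_j}x_m .
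\]
Summing over $e$, we get
\[
  M_{j-1}-M_j\le t'\big(\|\Delta\|_1+2kM_j+o(M)\big).
\]
Iterating this $J$ times bounds $M_0$ by a constant times $\|\Delta\|_1+o(M)$. For
large $n$ this gives \eqref{eq:ordinary}.

It remains to treat the clusters. A cluster $P$ consists of at most $t$ linearly
independent moves. Up to relabeling there are finitely many such systems of vectors.
So there is $K_2=K_2(k,\eta)$ with
$\sum_{m\in P}x_m\le K_2\|\sum_{m\in P}x_mm\|_1$ for every cluster $P$. Clusters are
edge-disjoint, and therefore
\[
  \sum_P\sum_{m\in P}x_m\le K_2\Big\|\sum_P\sum_{m\in P}x_mm\Big\|_1
  \le K_2\big(\|\Delta\|_1+2kM\big).
\]
Together with \eqref{eq:ordinary} this proves \eqref{eq:main}.
\end{proof}

\section{A run that is slow at every step}\label{S:lower}

We now prove Theorem~\ref{T:lower}. The lengths are uniform on $[0,1]$, and $k\ge2$
is fixed. We show that every tour in a large class admits a move whose gain is
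$O(n^{1-k}\log n)$, and that we can keep making such moves until the tour has lost a
constant fraction of its length.

Let $T$ be a tour, and let $p_1,q_1,\dots,p_k,q_k$ be distinct vertices, with
$p_{k+1}=p_1$. Suppose that the edges $r_i=p_iq_i$ lie in $T$ and the edges
$a_i=q_ip_{i+1}$ do not. Put $z_i=q_ip_1$ and
\[
  G_i=\sum_{j\le i}\big(X_{r_j}-X_{a_j}\big).
\]
Replacing the $r_i$ by the $a_i$ is a \textbf{Lin--Kernighan move of depth $k$} if
the following conditions hold.
\begin{enumerate}[label=(LK\arabic*),nosep,leftmargin=*]
\item For $2\le i\le k$, replacing $r_1,\dots,r_i$ by $a_1,\dots,a_{i-1},z_i$ gives a
tour $T_i$.
\item $G_i>0$ for $1\le i\le k$.
\item For $2\le i<k$, the tour $T_i$ is not shorter than $T$.
\end{enumerate}
The first two are the feasibility and gain criteria of \cite{LK}. By the third, a
search that follows this chain returns $T_k$, whether it stops at depth $k$ or at the
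first improvement.

\subsection{The construction}

Let $\eps=C'n^{1-k}\ln n$, where $C'=C'(k)$ is a large constant, and let $b=1/100$.
Call a tour \textbf{good} if all its edges have length in $[1/3,2/3]$ and its total
length lies in $[0.45n,0.51n]$. By averaging, a good tour has at least $n/4$ edges of
length at least $1/3+3b$, and at least $n/4$ edges of length at most $2/3-3b$.

A \textbf{candidate} in a good tour $T$ is chosen as follows. Take $r_1$ among the
edges of the first kind and $r_k$ among those of the second kind. Take $k-2$ further
edges on the longer arc between them. We require that no two of these $k$ edges meet
or are joined by an edge of $T$. Name the endpoints so that $T-r_1$, traversed from
$p_1$ to $q_1$, passes through
\[
  p_k,q_k,\ p_{k-1},q_{k-1},\ \dots,\ p_2,q_2
\]
in this order. We keep only one candidate for each set of $k$ edges. This leaves
$\Theta(n^k)$ candidates.

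Every candidate satisfies (LK1). Adding $a_1$ to the path $T-r_1$ and deleting $r_2$
gives a Hamiltonian path from $p_1$ to $q_2$, and the part of the path from $p_1$ to
$p_2$ is unchanged. This is a rotation in the sense of P\'osa \cite{Posa}. By
induction, deleting $r_i$ leaves a Hamiltonian path from $p_1$ to $q_i$, which $z_i$
closes.

For $1<i<k$ let $I_i\subset[1/3,2/3]$ be an interval of length $b/k$ that contains
$X_{r_i}$, chosen as a function of $X_{r_i}$. A candidate \textbf{succeeds} if
\begin{equation}\label{eq:succeed}
  b\le G_1\le2b,\qquad
  X_{a_i}\in I_i\ \text{ and }\ X_{z_i}\ge\tfrac34\quad(1<i<k),\qquad
  0<G_k\le\eps .
\end{equation}

\begin{lemma}\label{L:cand}
A successful candidate is an $\eps$-slow Lin--Kernighan move of depth $k$, and the
edges it adds have lengths in $[1/3,2/3]$. Given the lengths of the edges of $T$, each
candidate succeeds with probability $b\,(b/4k)^{k-2}\eps$.
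\end{lemma}

\begin{proof}
The conditions on $a_1,\dots,a_{k-1}$ put their lengths in $[1/3,2/3]$, and they give
$2b/k\le G_i\le3b$ for $i<k$. The condition on $G_k$ then confines $X_{a_k}$ to the
interval of length $\eps$ just below $X_{r_k}+G_{k-1}$. For large $n$ this interval is
contained in $[1/3,2/3]$. Thus (LK2) holds. For $1<i<k$, the gain of passing from $T$
to $T_i$ is $G_{i-1}+X_{r_i}-X_{z_i}\le3b+2/3-3/4<0$, which is (LK3). The edges
$a_1,\dots,a_k,z_2,\dots,z_{k-1}$ are distinct and lie outside $T$. Revealing their
lengths in this order gives the stated probability.
\end{proof}

\subsection{Weak correlations}

We need some candidate to succeed except with probability much smaller than $1/n!$.
The successes are not independent, so we use Janson's form of Suen's inequality.

\begin{theorem}[{\cite[Theorem 3]{Jan}}]\label{T:suen}
Let $(B_i)$ be finitely many events, and let $\sim$ be a graph on their indices such
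that any two disjoint sets of events with no edge between them are independent. Put
\[
  \mu=\sum_i\P(B_i),\qquad
  D=\sum_{\{i,j\}:\,i\sim j}\P(B_i\cap B_j),\qquad
  \delta=\max_i\sum_{j\sim i}\P(B_j).
\]
Then the probability that no $B_i$ occurs is at most
$\exp\big(-\min(\mu^2/(8D),\ \mu/(6\delta),\ \mu/2)\big)$.
\end{theorem}

\begin{lemma}\label{L:exists}
With high probability every good tour has a successful candidate.
\end{lemma}

\begin{proof}
Fix a tour $T$, condition on the lengths of its edges, and suppose that it is good.
Join two candidates if their conditions \eqref{eq:succeed} involve a common edge
outside $T$. Such an edge determines two of the edges $r_i$ up to a bounded number of
choices. So each candidate has $O(n^{k-2})$ neighbors.

Distinct candidates have distinct vertex sets, and so they add distinct sets of $k$
edges. The indicator vectors of these sets are linearly independent. By
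Lemma~\ref{L:prob}, applied to the edges outside $T$, two distinct candidates both
succeed with probability at most $\eps^2$. Together with Lemma~\ref{L:cand} this gives
\[
  \mu=\Theta(n^k\eps),\qquad D=O(n^{2k-2}\eps^2),\qquad\delta=O(n^{k-2}\eps).
\]
Both $\mu^2/D$ and $\mu/\delta$ are $\Omega(n^2)$, and $\mu\ge4n\ln n$ if $C'$ is large
enough. By Theorem~\ref{T:suen}, no candidate succeeds with probability at most
$n^{-2n}$. A union bound over the at most $n^n$ tours completes the proof.
\end{proof}

\subsection{The length of the run}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
The edges with length in $[0.49,0.51]$ form a random graph in which each edge is
present independently with probability $0.02$. With high probability this graph has a
Hamiltonian cycle \cite{Posa}. We start from it, and for as long as the current tour is
good we perform a successful candidate, which exists by Lemma~\ref{L:exists}.

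By Lemma~\ref{L:cand}, all edge lengths stay in $[1/3,2/3]$, and each move shortens the
tour by at most $\eps$. So the tour remains good until its length has dropped from at
least $0.49n$ to less than $0.45n$. This takes at least
$0.04\,n/\eps=\Omega(n^k/\log n)$ moves.
\end{proof}

\end{document}
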